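\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\AJ}{P_{\mathrm{AJ}}}
\newcommand{\EC}{P_{\mathrm{EC}}}

\title{A Short Proof of Maximal Contextual Privacy\\ in Vickrey Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Haupt and Hitzig states that their \emph{ascending-join protocol} for the $k$-item Vickrey auction is maximally contextually private and has obviously dominant strategies. Chew, Wang and Zheng showed that the privacy claim is false when there are at least three types and at least $k+3$ bidders, and that it always holds for a modification, the \emph{exhaustive-challenge protocol}. We give a short, self-contained proof of the corrected theorem. The same argument proves the original theorem in all the remaining cases. It also yields a stronger conclusion: any protocol that protects winners and certain late losers learns everything that the exhaustive-challenge protocol learns.
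\end{abstract}

\section{Introduction}\label{sec:intro}

An auctioneer who sells an item at the second price must find out who values it most and what the runner-up would pay. The questions that settle these two facts usually reveal others. An ascending clock, for example, records where the weak bidders drop out, although their exact values play no part in the outcome. \citet{HH} call such a disclosure a \emph{contextual privacy violation}. A protocol is \emph{maximally contextually private} if its set of violations cannot be shrunk.

Their main result (Theorem 2) asserts that, for the $k$-item Vickrey auction, the ascending-join protocol is maximally contextually private and has obviously dominant strategies. As stated, that theorem is false. \citet{CWZ} show that the protocol can be strictly improved whenever there are at least three types and at least $k+3$ bidders. They repair it by postponing questions that bear only on the price, and prove that the resulting exhaustive-challenge protocol is maximally contextually private.

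This paper gives one short proof of the repaired theorem and of all that is true in the original one. We prove the incentive claim of Haupt and Hitzig for all parameters, their privacy claim for all parameters that the counterexample leaves open, and the full result of Chew, Wang and Zheng.

The idea is to look at a competing protocol in only one place. Suppose that it protects winners and late losers, yet fails to separate two type profiles that the exhaustive-challenge protocol separates. If the separating question is about who wins, we surround the two profiles with a product set on which the outcome varies, but which no agent can be the first to split. If the question is about the price, we find two different prices at one leaf. We need no normal form for the competitor, no induction along its tree, and no list of all the violations of any protocol.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:max} defines both protocols through standing bids and proves the theorem. Section~\ref{sec:conclusion} concludes. The appendix checks our description of the ascending-join protocol against its original definition. No result from another paper is used in the proofs.

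\section{Related Literature}\label{sec:lit}

The framework and the ascending-join protocol are due to \citet{HH}. So is the idea that protecting winners and late-queried losers should dictate the designer's questions. They pursue it by reducing arbitrary protocols to bimonotonic ones, describing the violations of the ascending-join protocol, and running nested inductions over the designer's information states. None of these steps is needed here.

The closest work is \citet{CWZ}, to whom the counterexample and the exhaustive-challenge protocol are due. Their Proposition 1 states that this protocol computes the Vickrey rule, improves on the ascending-join protocol (strictly, in the range above), and is maximally contextually private. They obtain the improvement by matching each path of one protocol with a path of the other, realigning the two after every divergence, and they treat maximality separately. Here Proposition~\ref{prop:forced} does both jobs, and the matching of paths disappears.\footnote{We have not examined their proof of maximality, and claim no priority for any device that may appear in it.} Three of our conclusions go beyond their proposition: the exhaustive-challenge protocol is the least informative of all protocols that protect winners and late losers, it has obviously dominant strategies, and their condition for the failure of the original theorem is necessary as well as sufficient.

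Our tools come from the theory of private computation. Studying the first message that splits a product set is the forbidden-submatrix argument of \citet{Kush}; see also \citet{CK} and Theorem 1 of \citet{HH}. \citet{BS} and \citet{MS} connect privacy requirements to ascending and clock auctions. \citet{NO} constrain a first question by giving rival bidders the highest type, as one of our test profiles does. The comparison of protocols by what they distinguish follows \citet{Segal} and \citet{MZ}. Our incentive argument is the usual one for clock auctions \citep{Li}.

\section{Model}\label{sec:model}

There are agents $1,\dots,n$ and $k$ identical items, with $1\le k<n$. Each agent's type is her value for one item, drawn from a common finite set $\Theta$. Only the order of types will matter, so we write $\Theta=\{1,\dots,m\}$. Agent $i$ \emph{precedes} $j$ if $i<j$. She \emph{outranks} $j$ at a profile $\theta\in\Theta^n$ if $\theta_i>\theta_j$, or if $\theta_i=\theta_j$ and $i<j$.

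The Vickrey rule is $\phi(\theta)=(W(\theta),t(\theta))$. The winners $W(\theta)$ are the $k$ highest-ranked agents, and the price $t(\theta)$ is the highest losing type. The price is nondecreasing in every type. A winner's utility is her type minus the price, and a loser's is zero.

\subsection{Protocols and Contextual Privacy}

A \emph{protocol} $P$ is a finite rooted tree. At each internal node one agent sends a message, which selects the next node. The message is an arbitrary function of her type, and the function may vary with the node. This is the extensive form of \citet{HH} with the agents' deterministic strategies substituted in. Since each message constrains only one type, the profiles that reach a given node form a product set.

Write $\theta\sim_P\theta'$ if the two profiles reach the same leaf. Otherwise $P$ \emph{distinguishes} them. All protocols that we compare must \emph{compute} $\phi$, meaning that $\theta\sim_P\theta'$ implies $\phi(\theta)=\phi(\theta')$.

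\begin{definition}
The set $\Gamma(P)$ of \emph{contextual privacy violations} consists of the pairs $(\theta,j)$ such that, for some type $v$, $P$ distinguishes $\theta$ from $(v,\theta_{-j})$ although $\phi(\theta)=\phi(v,\theta_{-j})$. A protocol $Q$ is \emph{maximally contextually private} if no protocol $P$ has $\Gamma(P)\subsetneq\Gamma(Q)$.
\end{definition}

Say that $P$ \emph{refines} $Q$ if it distinguishes every pair of profiles that $Q$ does. In that case $\Gamma(Q)\subseteq\Gamma(P)$.

A protocol has \emph{obviously dominant strategies} if, whenever an agent speaks, the worst utility she can get by answering truthfully from then on is at least the best utility she can get after giving another answer. Both are taken over all behavior of the other agents.

\subsection{Protective Protocols}

\begin{definition}
An agent is \emph{late} at $\theta$ if the $k+1$ highest-ranked agents all precede her.\footnote{This is narrower than the late-queried losers of \citet{HH}, who need only follow the agent ranked $(k+1)$st. The ascending-join protocol does not protect all of those. At their example $(4,3,8,2)$ with $k=1$, it learns the exact type of agent 2.} A protocol $P$ is \emph{protective} if $(\theta,j)\notin\Gamma(P)$ whenever $j$ wins or is late at $\theta$.
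\end{definition}

A change in a winner's type preserves the outcome exactly when she still wins. A change in a late agent's type preserves the outcome exactly when the new type is at most the price, and then the $k+1$ highest-ranked agents stay the same. So $P$ is protective if and only if the following two conditions hold.
\begin{itemize}[itemsep=0pt,leftmargin=3em]
\item[(W)] If $j$ wins at both $\theta$ and $(v,\theta_{-j})$, then $\theta\sim_P(v,\theta_{-j})$.
\item[(L)] If $j$ is late at $\theta$ and $v\le t(\theta)$, then $\theta\sim_P(v,\theta_{-j})$.
\end{itemize}

\section{Maximal Contextual Privacy in Vickrey Auctions}\label{sec:max}

\subsection{Two Join Protocols}

Both protocols keep a vector of \emph{bids} $b\in\Theta^n$. We call the agents in $W(b)$ the \emph{leaders} and $t(b)$ the \emph{running price}. For a non-leader $j$, let
\[
\ell_j(b)=\max\{v\in\Theta : j\text{ loses at }(v,b_{-j})\}.
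\]
This is the highest type with which she is outranked by all $k$ leaders at their bids. It is at least $b_j$, at most every leader's bid, and nondecreasing in the index $j$.

\begin{definition}
Initially all bids equal $1$ and all agents are \emph{in}. The \emph{first stage} lasts as long as some non-leader is in. The first such agent $i$, the \emph{challenger}, is asked whether her type exceeds a \emph{cutoff} $c$. If she says yes, her bid becomes $c+1$. If she says no, she is \emph{out}.
\begin{itemize}[itemsep=2pt]
\item The \emph{ascending-join protocol} $\AJ$ uses $c=t(b)$. It ends after the first stage, with outcome $\phi(b)$.
\item The \emph{exhaustive-challenge protocol} $\EC$ uses $c=\ell_i(b)$. In a \emph{second stage} it asks the non-leaders, in index order, whether their type exceeds the cutoff $t(b)$. At the first yes it stops with outcome $(W(b),t(b)+1)$. If all say no, the outcome is $\phi(b)$.
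\end{itemize}
When only one answer is consistent with what is already known, the designer supplies it on the agent's behalf.
\end{definition}

Since $c\ge b_i$, bids only rise and the first stage ends. Also $b\le\theta$ throughout, where $\theta$ is the true profile. The definition of $\EC$ is that of \citet{CWZ} in different notation. \citet{HH} define $\AJ$ through questions that rule out a tentative outcome, and the appendix shows that those are the questions above.

The following example shows how the two protocols differ. For $k=1$, $n=4$ and $m=3$ it is the counterexample of \citet{CWZ}.

\begin{example}[A Premature Question]
Let $m\ge3$ and $n\ge k+3$, and consider
\[
\theta^v=(1,\underbrace{2,\dots,2}_{k},v,3,1,\dots,1),
\]
where $v$ is the type of agent $k+2$. The profiles $\theta^1$ and $\theta^2$ have the same outcome, in which she loses and the price is $2$. Any $v\ge3$ gives a different outcome.

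In both protocols, agents $k+1,k,\dots,2$ say yes to the cutoff $1$ and agent $1$ says no. Agent $k+2$ then becomes the challenger, with $t(b)=1$ and $\ell_{k+2}(b)=2$. So $\AJ$ distinguishes $\theta^1$ from $\theta^2$. In $\EC$ she says no at both profiles. Agent $k+3$ then lifts the running price to $2$, so the second stage does not separate them either. Hence $(\theta^1,k+2)\in\Gamma(\AJ)\setminus\Gamma(\EC)$.
\end{example}

\begin{lemma}\label{lem:bids}
Both protocols have the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The leaders and the challenger $i$ are the first $k+1$ agents who are in.
\item Every non-leader $j$ who is in has $t(b)\le\ell_j(b)$. So each first-stage cutoff satisfies $t(b)\le c\le\ell_i(b)$.
\item In the first stage, a yes to the cutoff $c$ leaves a running price of at least $c$, and cutoffs never fall. No bid ever exceeds $t(b)+1$.
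\item An agent $j$ who is out is a non-leader, has $\theta_j\le\ell_j(b)\le t(b)+1$, and loses at $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start, the first $k+1$ agents who are in are also the $k+1$ highest-ranked at $b$. Whenever this is so, (a) holds and the challenger bids $t(b)$. Then (b) holds too, since $t(b)=b_i\le\ell_i(b)\le\ell_j(b)$. Now suppose that (a) and (b) hold at some question. A yes lifts $i$ above all other non-leaders, which restores the situation just described. A no removes $i$ and leaves $b$ unchanged, which preserves (a) and (b).

For (c), every leader bids at least $\ell_i(b)\ge c$. After a yes, therefore, $k+1$ bids are at least $c$. So the running price and the next cutoff are at least $c$, and the new bid $c+1$ exceeds the running price by at most one. After a no, $b$ is unchanged and the challenger's index rises, so again the cutoff does not fall.

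For (d), an agent who says no loses at $(\theta_j,b_{-j})$ by (b). She still loses when the other bids rise, whether to their later values or to $\theta_{-j}$. Since $b_j\le\theta_j$, she never becomes a leader. Finally, $\ell_j(b)$ is at most a leader's bid, which is at most $t(b)+1$.
\end{proof}

\subsection{The Maximally Contextually Private Join Protocols}

\begin{theorem}\label{thm:main}
For every $1\le k<n$ and every finite $\Theta$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\AJ$ and $\EC$ compute $\phi$ and have obviously dominant strategies.
\item $\EC$ is maximally contextually private, and every protective protocol refines it. In particular, $\Gamma(\EC)\subseteq\Gamma(\AJ)$.
\item If $|\Theta|\le2$ or $n\le k+2$, then $\AJ$ is maximally contextually private. Otherwise $\Gamma(\EC)\subsetneq\Gamma(\AJ)$.
\end{enumerate}
\end{theorem}

The proof has two parts. We first check that both protocols are protective. We then show that a protective protocol must learn what they learn, except in the range of the example.

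\begin{proposition}[Join Protocols Are Protective]\label{prop:protect}
Both protocols compute $\phi$, are protective, and have obviously dominant strategies.
\end{proposition}

\begin{proof}
\emph{Computation.} After the first stage all non-leaders are out, so the leaders are the winners by Lemma~\ref{lem:bids}(d). The price is at least $t(b)$ because $b\le\theta$. In $\AJ$ every loser has said no to a cutoff of at most $t(b)$, so the price is $t(b)$. In $\EC$ it is $t(b)$ or $t(b)+1$ by Lemma~\ref{lem:bids}(d), and the second stage decides which.

\emph{Protection.} A winner always says yes, which gives (W). For (L) it suffices to show that a late agent $j$ always says no. When she first becomes the challenger, at most $k$ agents who precede her are in. So one of the $k+1$ highest-ranked agents at $\theta$ has said no, necessarily to a cutoff of at least $t(\theta)\ge\theta_j$. Cutoffs never fall, so $j$ says no as well. In the second stage only the highest-ranked loser can say yes, and she is not late.

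\emph{Incentives.} An agent asked in the second stage loses whatever she says. At a first-stage question with cutoff $c$, saying no yields $0$. If $\theta_i\le c$, saying yes yields at most $0$, because the price will be at least $c$ by Lemma~\ref{lem:bids}(c). If $\theta_i>c$, all her answers so far have been truthful. If she stays truthful, then whatever the others do, the outcome is the value of $\phi$ at some profile in which her type is $\theta_i$. This yields at least $0$.
\end{proof}

\begin{proposition}[Protection Forces Disclosure]\label{prop:forced}
Let $P$ be protective and let $Q\in\{\AJ,\EC\}$. If $P$ does not refine $Q$, then $Q=\AJ$, $m\ge3$ and $n\ge k+3$.
\end{proposition}

\begin{proof}
Let $Q$ distinguish two profiles $\theta\sim_P\theta'$, and take the first question of $Q$ that separates them. Say that it is put to agent $i$, who answers no at $\theta$ and yes at $\theta'$. Let $b$ be the bids when it is asked, and write $t=t(b)$ and $\ell=\ell_i(b)$. The words leader, challenger, in and out refer to this moment. By Lemma~\ref{lem:bids}(b) and (d), $\theta_i\le\ell$ and $\theta'_i>t$.

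\medskip\noindent\textbf{Step 1: $\theta_i'\le\ell$.}
Suppose not. Then $i$ is in by Lemma~\ref{lem:bids}(d), so she is the challenger. Define a product set $B=\prod_jB_j$ and two profiles $x,y$ as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Agent $j$ & $B_j$ & $x_j$ & $y_j$\\
\midrule
out & $\{\theta_j,\theta_j'\}$ & $\theta_j$ & $\theta_j$\\
the challenger $i$ & $\{\theta_i\}\cup\{\ell+1,\dots,m\}$ & $\theta_i$ & $m$\\
any other agent & $\{b_j,\dots,m\}$ & $b_j$ & $m$\\
\bottomrule
\end{tabular}
\end{center}
The set $B$ contains $\theta$, $\theta'$, $x$ and $y$. At $x$ the leaders have their bids as types and every non-leader $j$ has $x_j\le\ell_j(b)$, so the leaders win. If the type of $i$ is raised above $\ell$, she outranks a leader and wins. Thus $\phi$ is not constant on $B$.

Follow $P$ from the root for as long as all profiles in $B$ send the same message. Since $P$ computes $\phi$, we arrive at a node, reached by all of $B$, where the message of some agent $j$ is not constant on $B_j$. Two profiles in $B$ that $P$ does not distinguish must send the same message there. This leaves no candidate for $j$.
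\begin{itemize}[itemsep=2pt]
\item If $j$ is out, her types $\theta_j$ and $\theta'_j$ send the same message, because $\theta\sim_P\theta'$.
\item If $j$ is a leader, every type in $B_j$ wins against $x_{-j}$. By (W) they all send the same message.
\item If $j=i$, every type above $\ell$ wins against $x_{-i}$. By (W) they all send the message of $\theta_i'$. So does $\theta_i$, because $\theta\sim_P\theta'$.
\item Any other $j$ is preceded by the leaders and the challenger, by Lemma~\ref{lem:bids}(a). These $k+1$ agents have type $m$ at $y$, so $j$ is late at $y$ and $t(y)=m$. By (L) all her types send the same message.
\end{itemize}

\noindent\textbf{Step 2: some agent $h>i$ has $\theta_h'>t+1$.}
By Step 1 and Lemma~\ref{lem:bids}(c), $t<\theta_i'\le\ell\le t+1$, so $\theta_i'=\ell=t+1$. The leaders outrank $i$ at $(t+1,b_{-i})$ with bids of at most $t+1$. Hence they all bid $t+1$ and precede her. The cutoff is below $\theta'_i=\ell$, so the question belongs to $\AJ$ or to the second stage of $\EC$. Either way the cutoff is $t$, and every non-leader who precedes $i$ has said no to a cutoff of at most $t$.

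Suppose there is no such $h$. Then the $k+1$ highest-ranked agents at $\theta'$ are the leaders and $i$, the price is $t+1$, and all agents after $i$ are late. Lower their types to $1$, one at a time. By (L), the resulting profile $z$ satisfies $z\sim_P\theta'\sim_P\theta$. The profiles at this leaf form a product set, so they include $(\theta_i,z_{-i})$. There only the $k$ leaders have types above $t$, so the price is at most $t$. One leaf of $P$ then carries two prices, which is impossible.

\medskip\noindent\textbf{Step 3: counting.}
Agent $h$ follows $i$, so she is not a leader, and she is in by Lemma~\ref{lem:bids}(d). The first stage is therefore not over, and so $Q=\AJ$. Also $m\ge\theta'_h\ge t+2\ge3$.

It remains to show $i\ge k+2$, for then $n\ge h\ge k+3$. Otherwise the leaders, who precede $i$, are $1,\dots,k$. Agent $k$ reached her bid $t+1$ by saying yes to the cutoff $t$. By Lemma~\ref{lem:bids}(b), her type $t$ lost against the bids of that time, so it also loses against $b_{-k}$. But every agent after $k$ bids at most $t$, so only $k-1$ agents outrank her at $(t,b_{-k})$. This is a contradiction.
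\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:protect} gives (i). Let $Q=\EC$, or let $Q=\AJ$ with $m\le2$ or $n\le k+2$. By Proposition~\ref{prop:forced}, every protective protocol refines $Q$. If $\Gamma(P)\subseteq\Gamma(Q)$, then $P$ is protective because $Q$ is. So $P$ refines $Q$, and $\Gamma(P)=\Gamma(Q)$. Hence $Q$ is maximally contextually private.

Since $\AJ$ is protective, it refines $\EC$, and $\Gamma(\EC)\subseteq\Gamma(\AJ)$. The example shows that this inclusion is strict when $m\ge3$ and $n\ge k+3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A designer who protects winners and late agents must learn at least what the exhaustive-challenge protocol learns, and need learn no more. One consequence is that the repair of \citet{CWZ} is essentially the only one. Any maximally contextually private improvement $P$ of the ascending-join protocol is protective, so $\Gamma(\EC)\subseteq\Gamma(P)$, and maximality forces equality.

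The proof uses the common type space, most visibly through the profile at which $k+1$ agents hold the highest type. We leave open which protocols are maximally contextually private when agents' type spaces differ.

\begin{thebibliography}{99}

\bibitem[Brandt and Sandholm(2008)]{BS}
Brandt, Felix, and Tuomas Sandholm. 2008. ``On the Existence of Unconditionally Privacy-Preserving Auction Protocols.'' \emph{ACM Transactions on Information and System Security} 11(2): 1--21.

\bibitem[Chew, Wang and Zheng(2026)]{CWZ}
Chew, Soo Hong, Wenqian Wang, and Zhiwen Zheng. 2026. ``Contextually Private Mechanisms: Comment.'' arXiv:2612.10351.

\bibitem[Chor and Kushilevitz(1989)]{CK}
Chor, Benny, and Eyal Kushilevitz. 1989. ``A Zero-One Law for Boolean Privacy.'' \emph{Proceedings of the 21st ACM Symposium on Theory of Computing}, 62--72.

\bibitem[Haupt and Hitzig(2026)]{HH}
Haupt, Andreas, and Zo\"e Hitzig. 2026. ``Contextually Private Mechanisms.'' arXiv:2112.10812, first posted December 2021.

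\bibitem[Kushilevitz(1992)]{Kush}
Kushilevitz, Eyal. 1992. ``Privacy and Communication Complexity.'' \emph{SIAM Journal on Discrete Mathematics} 5(2): 273--284.

\bibitem[Li(2017)]{Li}
Li, Shengwu. 2017. ``Obviously Strategy-Proof Mechanisms.'' \emph{American Economic Review} 107(11): 3257--3287.

\bibitem[Mackenzie and Zhou(2022)]{MZ}
Mackenzie, Andrew, and Yu Zhou. 2022. ``Menu Mechanisms.'' \emph{Journal of Economic Theory} 204: 105511.

\bibitem[Milgrom and Segal(2020)]{MS}
Milgrom, Paul, and Ilya Segal. 2020. ``Clock Auctions and Radio Spectrum Reallocation.'' \emph{Journal of Political Economy} 128(1): 1--31.

\bibitem[Nakamura and Okamoto(2026)]{NO}
Nakamura, Yuta, and Noriaki Okamoto. 2026. ``Protecting Losers Undermines Auction Credibility.'' arXiv:2610.12204.

\bibitem[Segal(2007)]{Segal}
Segal, Ilya. 2007. ``The Communication Requirements of Social Choice Rules and Supporting Budget Sets.'' \emph{Journal of Economic Theory} 136(1): 341--378.

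\end{thebibliography}

\appendix
\section{The Original Definition of the Ascending-Join Protocol}\label{sec:original}

\citet{HH} order outcomes first by price and then by the set of winners.\footnote{For $k\ge2$ their stated order on winner sets is only partial. Like \citet{CWZ}, we list each set in increasing order and compare the lists lexicographically. The proof works for any order in which replacing members by later agents moves a set up.} Let $R$ be the set of profiles consistent with the answers so far. The \emph{tentative outcome} is the least element of $\phi(R)$. A possible type of an agent \emph{rules it out} if no profile in $R$ at which she has that type yields it. Their protocol skips agents for whom the answer is already known, and asks the first other agent whether her type rules out the tentative outcome. If there is no such agent, that outcome is final.

\begin{lemma}
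This protocol asks the same nontrivial questions, and selects the same outcome, as $\AJ$.
\end{lemma}

\begin{proof}
Consider any moment of $\AJ$, with bids $b$ and running price $t$. An agent $j$ who is in has possible types $b_j,\dots,m$. An agent who is out has possible types from $b_j$ up to the cutoff she refused, which is at most $t$. In particular $b$ is the smallest profile in $R$.

We first show that the tentative outcome is $\phi(b)$. No profile in $R$ has a price below $t$. Let $\theta\in R$ have price $t$, let $w$ be a leader who loses at $\theta$, and let $j$ be a non-leader who wins at $\theta$. Then $t\le b_w\le\theta_w\le t$, and $j$ is in by Lemma~\ref{lem:bids}(d). By Lemma~\ref{lem:bids}(b), $w$ outranks $j$ at $(t,b_{-j})$, so $w<j$. Thus $W(\theta)$ can differ from $W(b)$ only by replacing members with later agents, and $\phi(b)$ is least.

Next, a profile $\theta\in R$ has outcome $\phi(b)$ if and only if $\theta_j\le t$ for every non-leader $j$. The condition is necessary because the price is the highest losing type. If it holds, then $\theta_j\le\ell_j(b)$ for every non-leader, by Lemma~\ref{lem:bids}(b) and (d). So all non-leaders lose at $\theta$, and their highest type is $t$.

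The types that rule out the tentative outcome are therefore exactly the types above $t$ of the non-leaders who are in. If there are any, the first agent who has one is the challenger, and she is asked whether her type exceeds $t$. If there are none, both protocols end with $\phi(b)$ and ask no further nontrivial question.
\end{proof}

\end{document}
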